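\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\advr}{\texttt{ADVR}}
\newcommand{\aduca}{\texttt{ADUCA}}

\title{Adaptive Delayed-Model Variance Reduction\\ for Convex Finite Sums}
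\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Accelerated variance-reduced methods minimize an average of $n$ smooth convex functions with optimal oracle complexity. To do so, existing methods must be told the smoothness constant $L$ or a bound on the distance $D$ to a solution and, for linear rates, the strong convexity modulus $\mu$. We present \advr\ (Adaptive Delayed-Model Variance Reduction), which needs none of these and assumes smoothness only locally. The method extrapolates with a lower model of the objective that is one cycle old, and sets its step size by comparing the new model with the old one. We prove that, with probability $1-\delta$, it reaches error $\epsilon$ after $\cO(n\log\log n+n\log(1/\delta)+\sqrt{nLD^2/\epsilon})$ component queries. Under strong convexity or quadratic growth, the last term can be replaced by $(n+\sqrt{nL/\mu})\log(LD^2/\epsilon)$. An arbitrary initial step size affects these bounds only through logarithms.
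\end{abstract}

\section{Introduction}

Minimizing an average of many convex functions is a basic task in statistics and machine learning. Variance-reduced methods \cite{sag,sdca,svrg,miso} solve it by querying one random component at a time, while keeping the convergence rates of full gradient methods. Their accelerated versions \cite{rpdg,katyusha,varag,vrada} save a factor of $\sqrt n$ over accelerated gradient descent, and lower bounds show that this saving is the best possible \cite{ws}.

These guarantees depend on tuning. A full gradient method can find its step size by a line search or from local curvature estimates \cite{nesterov,mm,acfgm}. In a randomized method, a step size fitted to the current sample biases the update, and a natural line search can make SVRG fail \cite{adasvrg}. AdaGrad step sizes remove the need to know the smoothness constant, but the resulting accelerated methods require a domain of known diameter and have sublinear guarantees \cite{adavrag,rjs}. Strong convexity is a further obstacle. Methods whose coefficients do not depend on the oracle's answers provably cannot attain the accelerated linear rate unless they are given the modulus \cite{arjevani}. To our knowledge, it has remained open whether the optimal complexity of convex finite sums can be attained with no knowledge of the problem constants.

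We answer this question affirmatively, with a method that we call Adaptive Delayed-Model Variance Reduction (\advr). It builds on the idea behind \aduca, the cyclic algorithm for variational inequalities of Wei, Cai, and Diakonikolas \cite{aduca}. That algorithm holds its step size fixed for a whole cycle, measures afterwards the error caused by partial updates, and lets this measurement determine the next step size. Extrapolation with information from the preceding cycle makes the errors telescope.

Carried over to finite sums, this idea separates the correctness of the method from its randomness. Our error bound holds for \emph{every} sequence of sampled components, and random sampling is used only to show that the step sizes are large. This is why local smoothness suffices and why high confidence costs little.

\subsection{Problem Setup}

For $n\ge2$, we study the problem
\begin{equation}\label{eq:P}\tag{P}
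\phi^*:=\min_{u\in\R^d}\big\{\phi(u):=f(u)+g(u)\big\},\qquad f:=\frac1n\sum_{i=1}^nf_i,
\end{equation}
where each $f_i$ is convex with a locally Lipschitz gradient and $g$ is convex with an efficiently computable proximal operator. A \emph{query} returns $f_i(x)$ and $\nabla f_i(x)$ for one index $i$ and one point $x$. The goal is to find $y$ with $\phi(y)-\phi^*\le\epsilon$.

The algorithm receives only a point $u_0\in\R^d$ and an arbitrary trial step size $\bar a>0$. The following quantities appear only in the analysis: the distance $D=\|u_0-u^*\|$ to the nearest minimizer $u^*$; a common Lipschitz constant $L>0$ of the gradients $\nabla f_i$ on the ball of radius $9D$ around $u^*$; a quadratic growth modulus $\mu$, when there is one; and
\[
\Lambda:=\max\{\bar aL,\ 1/(\bar aL)\},
\]
which measures how poor the trial step size is. We write $\log x:=\max\{1,\ln x\}$.

\subsection{Our Contributions}

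We show that, for all $\epsilon>0$ and $\delta\in(0,1)$, a point with error at most $\epsilon$ is found with probability at least $1-\delta$ within
\begin{equation}\label{eq:main}
\cO\bigg(n\log\log n+n\log\frac\Lambda\delta+\min\bigg\{\sqrt{\frac{nLD^2}{\epsilon}},\ \Big(n+\sqrt{\frac{nL}\mu}\Big)\log\Big(\Lambda+\frac{LD^2}\epsilon\Big)\bigg\}\bigg)
\end{equation}
queries, by a method that is given none of $L,\mu,D,\epsilon,\delta$. This advances prior work in four ways.

\textbf{Optimal convex rate without a diameter.}
For constant $\Lambda$ and $\delta$, the convex bound is $\cO(n\log\log n+\sqrt{nLD^2/\epsilon})$. Earlier methods attain it when given either $L$ \cite{vrada} or a bound on $D$ \cite{adavrag,rjs}. In the latter case, that bound replaces $D$ in the complexity.

\textbf{Accelerated linear rate with both $L$ and $\mu$ unknown.}
To our knowledge, \advr\ is the first method with complexity of order $(n+\sqrt{nL/\mu})\log(1/\epsilon)$ that is given neither constant. Quadratic growth suffices, so the minimizer need not be unique.

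\textbf{Local smoothness and local adaptivity.}
No global Lipschitz constant needs to exist. The step size can increase as well as decrease, and the step size that a cycle can tolerate depends only on the smoothness near the current iterate (Lemma~\ref{lem:cycle}).

\textbf{An additive price for confidence.}
The confidence level enters \eqref{eq:main} only through the term $n\log(1/\delta)$. By comparison, boosting a bound in expectation through repeated runs multiplies the whole complexity by $\log(1/\delta)$.

\subsection{Related Work}

We review the lines of work closest to our result. Section~\ref{sec:remarks} explains which parts of the algorithm come from earlier papers.

\paragraph{Optimal methods with known constants}
Accelerated linear rates are obtained in \cite{rpdg,katyusha,rgem,varag}, and the convex bound with the additive term $n\log\log n$ in \cite{vrada}. In high dimension and for small $\epsilon$, every randomized method needs $\Omega(n+\sqrt{nLD^2/\epsilon})$ queries on convex problems, and $\Omega(\sqrt{nL/\mu}\log(1/\epsilon))$ queries on strongly convex problems with $L/\mu\gtrsim n$ \cite{ws}. This is the sense in which we call the leading terms of \eqref{eq:main} optimal. When $L/\mu\ll n$, a tuned method can save a further factor of $\log(n\mu/L)$ \cite{hannah}, which we do not recover.

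\paragraph{Adaptive variance reduction}
AdaGrad step sizes were combined with SVRG in \cite{adasvrg} and with acceleration in \cite{adavrag,rjs}. The last two papers are the closest earlier results. Both assume a known diameter and prove sublinear rates in expectation. The method of \cite{rjs} also covers H\"older smoothness and inexact oracles, which we do not treat. The Barzilai--Borwein variant of SAGA in \cite{bpsg} is not accelerated, and its safeguard depends on the smoothness constants. The stochastic auto-conditioned method of \cite{jilan} allows unbounded domains, but it addresses general stochastic oracles and has sample complexity of order $1/\epsilon^2$.

\paragraph{Adapting to an unknown modulus}
Guessing $\mu$ and checking the resulting progress goes back at least to \cite{nesterov}. Optimal parameter-free full gradient methods are known \cite{loz,jtz}, but applied to \eqref{eq:P} they forgo the factor $\sqrt n$. Restart schedules for accelerated randomized methods \cite{fq} use the smoothness constants and lose a logarithmic factor.

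\paragraph{Inexact proximal point methods}
Catalyst \cite{catalyst} accelerates a variance-reduced solver through the accelerated proximal point method \cite{guler,ms}. It loses a logarithmic factor, as does its adaptive version \cite{adacat}. RECAPP \cite{recapp} removes that factor with an accuracy requirement stated in expectation, which for finite sums is met by a solver that knows $L$. An adaptive method needs a requirement that it can check. The delayed model provides one.

\section{Preliminaries}

The norm $\|\cdot\|$ is Euclidean, $\cB(x,R)$ is the closed ball with center $x$ and radius $R$, and $[x]_+=\max\{0,x\}$. We use $\prox_{\psi}(z):=\argmin_x\{\psi(x)+\frac12\|x-z\|^2\}$. An \emph{affine minorant} of a function is an affine function that nowhere exceeds it. A \emph{table} is a list $M=(m^1,\dots,m^n)$ in which $m^i$ is an affine minorant of $f_i$. It defines the lower model $\Gamma_M:=\frac1n\sum_im^i+g\le\phi$.

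\subsection{Assumptions}

The first assumption is in force throughout. The second is used only where stated.

\begin{assumption}\label{as:basic}
Each $f_i:\R^d\to\R$ is convex and differentiable, and $\nabla f_i$ is Lipschitz on bounded sets. The function $g$ is proper, convex, and lower semicontinuous. The set $U^*$ of minimizers of $\phi$ is nonempty.
\end{assumption}

\begin{assumption}\label{as:qg}
There is $\mu>0$ such that $\phi(y)-\phi^*\ge\frac\mu2\dist(y,U^*)^2$ for all $y\in\cB(u^*,9D)$.
\end{assumption}

Assumption~\ref{as:qg} holds whenever $\phi$ is $\mu$-strongly convex. We exclude the trivial case $D=0$.

\subsection{Review of Standard Facts}

\begin{fact}\label{fact:minorant}
Let $\ell$ be an affine minorant of $\phi$ with gradient $r$, let $y\in\dom g$, and let $\xi=\phi(y)-\ell(y)$. For every $u\in U^*$,
\begin{equation}\label{eq:split}
\big(\phi(y)-\phi^*\big)+\big(\phi^*-\ell(u)\big)=\xi+\ip{r,y-u},
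\end{equation}
and both terms on the left are nonnegative. If Assumption~\ref{as:qg} holds and $y\in\cB(u^*,9D)$, then $\phi(y)-\phi^*\le2\xi+2\|r\|^2/\mu$.
\end{fact}
\begin{proof}
Both sides of \eqref{eq:split} equal $\phi(y)-\ell(u)$. For the last claim, take the minimizer $u$ nearest to $y$ and use $\ip{r,y-u}\le\|r\|^2/\mu+\frac\mu4\|y-u\|^2\le\|r\|^2/\mu+\frac12(\phi(y)-\phi^*)$.
\end{proof}

Our method starts from an approximate proximal step at $u_0$. We call a triple $(a,y,r)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
a>0,\qquad r\in\partial\phi(y),\qquad\|y+ar-u_0\|\le\tfrac12\|ar\|.
\end{equation}

\begin{fact}\label{fact:prox}
The function $R(a):=\|u_0-\prox_{a\phi}(u_0)\|$ is nondecreasing and at most $D$. If $r\in\partial\phi(y)$, then $\big|\|ar\|-R(a)\big|\le\|y+ar-u_0\|$. Consequently, an admissible triple satisfies
\[
\|ar\|\le2R(a)\le2D\qquad\text{and}\qquad\|y-u^*\|\le\|y+ar-u^*\|\le2D.
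\]
\end{fact}
\begin{proof}
For $a<a'$, monotonicity of $\partial\phi$ and the Cauchy--Schwarz inequality give $(R(a)/a-R(a')/a')(R(a)-R(a'))\le0$, which rules out $R(a)>R(a')$. The other claims follow because $\prox_{a\phi}$ and $\mathrm{Id}-\prox_{a\phi}$ are nonexpansive, $u^*=\prox_{a\phi}(u^*)$, and $y=\prox_{a\phi}(y+ar)$.
\end{proof}

\section{\advr: Adaptive Delayed-Model Variance Reduction}

Algorithm~\ref{alg:main} states the method. It maintains an iterate $y_k$, an auxiliary point $v_k$, a table $M_k$, and an affine minorant $\ell_k$ of $\phi$ with gradient $r_k$. It also maintains three scalars: the step size $a_k$, the weight $A_k$, and a cap $T_k$ on the weight. The choice $T_0=\infty$ gives the convex rate and $T_0=0$ gives the linear rate. Running the two side by side gives \eqref{eq:main}.

\begin{algorithm}[t]
\caption{\advr: Adaptive Delayed-Model Variance Reduction}\label{alg:main}
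\begin{algorithmic}[1]
\STATE \textbf{Input:} $u_0$, $\bar a>0$, $T_0\in\{0,\infty\}$
\STATE Compute an admissible triple $(a_0,y_0,r_0)$ by Algorithm~\ref{alg:init}; if $r_0=0$, return $y_0$
\STATE $v_0=y_0$, \ $A_0=a_0$, \ $\ell_0=\phi(y_0)+\ip{r_0,\cdot-y_0}$, \ $M_0=\big(f_i(y_0)+\ip{\nabla f_i(y_0),\cdot-y_0}\big)_{i=1}^n$
\FOR{$k=0,1,2,\dots$}
\STATE Define $\tau_k,\lambda_k,\eta_k,z_k,q_k$ by \eqref{eq:coeff}; \ $M\gets M_k$; \ $x_0=\argmin\{\Gamma_M+q_k\}$
\FOR{$t=0$ \TO $20n-1$}
\STATE Draw $i\in\{1,\dots,n\}$ uniformly and independently, and update $m^i$ by \eqref{eq:table}
\STATE $x_{t+1}=\argmin\{\Gamma_M+q_k\}$
\ENDFOR
\STATE $\hat y=\frac1{10n}\sum_{t=10n}^{20n-1}x_t$, \ $\hat r=(z_k-x_{20n})/\eta_k$, \ $\hat\ell=\Gamma_M(x_{20n})+\ip{\hat r,\cdot-x_{20n}}$
\IF{the ratio $\sigma_k$ in \eqref{eq:sigma} is at most $1/100$}
\STATE $(y_{k+1},\ell_{k+1},r_{k+1},M_{k+1})=(\hat y,\hat\ell,\hat r,M)$, \ $v_{k+1}=v_k-\lambda_k(2r_{k+1}-r_k)$
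\STATE $a_{k+1}=\frac54a_k$, \ $\tilde A_k=A_k+\lambda_k/2$ \hfill(\emph{serious} cycle)
\ELSE
\STATE $(y_{k+1},\ell_{k+1},r_{k+1},M_{k+1},v_{k+1})=(y_k,\ell_k,r_k,M_k,v_k)$
\STATE $a_{k+1}=\frac45a_k$, \ $\tilde A_k=A_k$ \hfill(\emph{null} cycle)
\ENDIF
\STATE Set $T_{k+1}$ by \eqref{eq:cap}; \ $A_{k+1}=\min\{\tilde A_k,\max\{T_{k+1},a_{k+1}\}\}$
\ENDFOR
\STATE \textbf{Output at any time:} the iterate $y_k$ with the least objective value so far
\end{algorithmic}
\end{algorithm}

\subsection{Update scheme}

Cycle $k$ works on the proximal problem $\min\{\phi+q_k\}$, where
\begin{equation}\label{eq:coeff}
\begin{gathered}
\tau_k=\sqrt{\frac{a_k}{A_k}},\qquad\lambda_k=\frac12\sqrt{a_kA_k},\qquad\eta_k=\frac{a_k}{1+\tau_k},\\
z_k=\frac{y_k+\tau_kv_k+\frac12a_kr_k}{1+\tau_k},\qquad q_k(x)=\frac{\|x-z_k\|^2}{2\eta_k}.
\end{gathered}
\end{equation}
We often use the identities $2\lambda_k=\tau_kA_k$ and $2\tau_k\lambda_k=a_k$. At inner step $t$, let $c=f_i(x_t)-m^i(x_t)\ge0$ and $b=\nabla f_i(x_t)-\nabla m^i$. The sampled entry moves toward the linearization of $f_i$ at $x_t$:
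\begin{equation}\label{eq:table}
m^i\gets m^i+\omega\big(c+\ip{b,\cdot-x_t}\big),\qquad\omega=\min\Big\{1,\frac{nc}{\eta_k\|b\|^2}\Big\},
\end{equation}
with $\omega=1$ if $b=0$. Computing $x_t$ takes one proximal step on $g$. Including the evaluation of $\phi(\hat y)$ needed below, a cycle uses $21n$ queries.

After a serious cycle, $v_k$ moves along the gradient of the extrapolated model $2\ell_{k+1}-\ell_k$. The model $\ell_k$ was built before the cycle began, and we call it the \emph{delayed model}.

\subsection{Adaptive step size}

An affine minorant $\ell$ certifies a point $y$ for the proximal problem through the gap
\begin{equation}\label{eq:gap}
\Gap_k(y;\ell):=\phi(y)+q_k(y)-\min\{\ell+q_k\}=\phi(y)-\ell(y)+\frac{\|y-z_k+\eta_k\nabla\ell\|^2}{2\eta_k}.
\end{equation}
At the end of the cycle we compare the certificates given by the new and the delayed models:
\begin{equation}\label{eq:sigma}
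\sigma_k:=\frac{\Gap_k(\hat y;\hat\ell)}{\Gap_k(\hat y;\ell_k)}\qquad(0/0:=0).
\end{equation}
This ratio determines the next step size. Hence $a_k$ is independent of the samples of cycle $k$.

\paragraph{The cap on the weight}
A linear rate requires $A_k$ to stop growing near $1/\mu$. To locate this value, define
\begin{equation}\label{eq:CW}
\begin{gathered}
C_k:=a_k\big(\phi(y_k)-\ell_k(y_k)\big)+\frac{a_k^2}{16}\|r_k\|^2,\qquad S_k(T):=\sum_{j<k:\ j\text{ serious},\ A_j\ge T}\tau_j,\\
W_k(T):=\tfrac12(a_0+2T)^2\|r_0\|^2e^{-S_k(T)/22}.
\end{gathered}
\end{equation}
Lemma~\ref{lem:linear} shows that $C_k\le W_k(T)$ whenever $T\ge1/\mu$. A violation therefore proves that $T$ is too small, and we set
\begin{equation}\label{eq:cap}
T_{k+1}:=\min\big\{T\in\{0\}\cup\{2^j:j\in\mathbb Z\}:\ T\ge T_k,\ C_{k+1}\le W_{k+1}(T)\big\},
\end{equation}
with $T_{k+1}:=\infty$ if $T_0=\infty$. The minimum exists because $W_{k+1}$ is nondecreasing, unbounded, and continuous at $0$. Computing it takes no queries. Note also that $C_0\le W_0(0)$.

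\begin{lemma}[Invariants]\label{lem:inv}
For all $k$, we have $\ell_k\le\Gamma_{M_k}\le\phi$ and $a_k\le A_k\le\max\{T_k,a_k\}$, so $\tau_k\le1$. After a null cycle, $A_{k+1}\le A_k$ and $\lambda_{k+1}\le\lambda_k$. After a serious cycle,
\[
A_{k+1}\le A_k+\frac{\lambda_k}2\le\frac54A_k,\qquad\lambda_{k+1}\le\frac54\lambda_k,\qquad\sqrt{\tilde A_k}\ge\sqrt{A_k}+\frac{\sqrt{a_k}}9.
\]
\end{lemma}
\begin{proof}
Update \eqref{eq:table} forms a convex combination of two minorants of $f_i$, so $M$ remains a table. We have $\ell_0\le\Gamma_{M_0}$ because $r_0-\nabla f(y_0)\in\partial g(y_0)$, and $\hat\ell\le\Gamma_M$ because $\hat r\in\partial\Gamma_M(x_{20n})$.

Suppose inductively that $\tau_k\le1$. In a serious cycle, $\tilde A_k=(1+\tau_k/4)A_k\ge\frac54\tau_k^2A_k=a_{k+1}$. In a null cycle, $\tilde A_k=A_k\ge a_{k+1}$. In both cases $a_{k+1}\le A_{k+1}\le\tilde A_k$. The remaining claims follow from the definitions and from $1+\tau/4\ge(1+\tau/9)^2$ for $\tau\in[0,1]$.
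\end{proof}

\subsection{Additional Remarks}\label{sec:remarks}

From \aduca\ \cite{aduca} we take the combination of a step size fixed per cycle, an error measured once the cycle is over, and extrapolation with delayed information. The table corresponds to the operator that \aduca\ assembles from partially updated points, and $\sigma_k$ plays the role of its within-cycle Lipschitz estimate. Gradient and operator extrapolation appear earlier in \cite{rgem,kll,coder}, and the correction $r_{k+1}-r_k$ resembles Hessian-driven damping \cite{acfr}.

The inner loop is stochastic dual coordinate ascent \cite{sdca}, written with minorants as in MISO \cite{miso,catalyst}, with the step of block-coordinate Frank--Wolfe \cite{bcfw}. The outer loop modifies the accelerated proximal point method \cite{guler,ms}, and the terms ``serious'' and ``null'' come from bundle methods. The new ingredient is the test on $\sigma_k$, together with the proof that extrapolation pays for the error that this test permits.

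Unlike \aduca, our method discards some cycles, so it is a step search at the level of cycles. All discarded work is counted in \eqref{eq:main}. The method uses function values and $\cO(nd)$ memory. We have not optimized the numerical constants, and we make no claim about practical performance.

\section{Convergence Analysis}

Nothing in this section uses probability. Let
\[
E_k:=\phi-\ell_k\ge0,\qquad\xi_k:=E_k(y_k),\qquad h_k:=\phi(y_k)-\phi^*,\qquad p_k:=v_k-y_k.
\]
For $u\in U^*$, let $Q_k(u):=\frac12\|v_k-u\|^2+\frac12\|p_k\|^2$, and define the potential
\begin{equation}\label{eq:Psi}
\Psi_k(u):=Q_k(u)+A_k(h_k+\xi_k)+\lambda_kE_k(u)+\frac{\lambda_k^2}4\|r_k\|^2.
\end{equation}
All of its terms are nonnegative. The next three lemmas concern one serious cycle $k$. We drop the index $k$, mark the index $k+1$ by a superscript $+$, and write
\[
G:=\lambda(2r^+-r),\qquad w:=\lambda(r^+-r),\qquad e:=\frac{y^+-y}\tau-p^+.
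\]
We first bound the change in the distance terms.

\begin{lemma}\label{lem:dist}
For every $u\in U^*$,
\[
Q^+(u)-Q(u)\le-\ip{G,y^+-u}-\frac2\tau\ip{G,y^+-y}-\frac14\|G\|^2-\frac\tau2\|p^+\|^2+\frac92\|e\|^2.
\]
\end{lemma}
\begin{proof}
Since $v^+=v-G$ and $p^+=p-G-(y^+-y)$,
\begin{align*}
\tfrac12\|v^+-u\|^2-\tfrac12\|v-u\|^2&=-\ip{G,y^+-u}-\ip{G,p^+}-\tfrac12\|G\|^2,\\
\tfrac12\|p^+\|^2-\tfrac12\|p\|^2&\le-\ip{G,p^+}-\ip{y^+-y,p^+}.
\end{align*}
The definition of $e$ and Young's inequality give
\begin{align*}
-2\ip{G,p^+}&=-\tfrac2\tau\ip{G,y^+-y}+2\ip{G,e}\le-\tfrac2\tau\ip{G,y^+-y}+\tfrac14\|G\|^2+4\|e\|^2,\\
-\ip{y^+-y,p^+}&=-\tau\|p^+\|^2-\tau\ip{e,p^+}\le-\tfrac\tau2\|p^+\|^2+\tfrac\tau2\|e\|^2.
\end{align*}
Combine these bounds and use $\tau\le1$.
\end{proof}

The two inner products are differences of values of the extrapolated model. The delayed model enters with a negative sign, which produces the term $E(y^+)$ in the next lemma. This term is the error of the old model at the new point, and it would be absent without extrapolation.

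\begin{lemma}\label{lem:extra}
For every $u\in U^*$,
\[
\ip{G,y^+-u}+\frac2\tau\ip{G,y^+-y}\ge(A+\lambda)\big(h^+-2\xi^++E(y^+)\big)-A(h+\xi)+2\lambda E^+(u)-\lambda E(u).
\]
\end{lemma}
\begin{proof}
The affine function $\bar\ell:=2\ell^+-\ell-\phi^*$ has gradient $G/\lambda$, and $2\lambda/\tau=A$. The left-hand side therefore equals $(A+\lambda)\bar\ell(y^+)-A\bar\ell(y)-\lambda\bar\ell(u)$. On $\dom g$ we have $\bar\ell=\phi-\phi^*-2E^++E$. Hence $\bar\ell(y^+)=h^+-2\xi^++E(y^+)$, $\bar\ell(y)\le h+\xi$, and $\bar\ell(u)=E(u)-2E^+(u)$.
\end{proof}

Expanding the square shows that $\frac14\|G\|^2=\frac{\lambda^2}2\|r^+\|^2-\frac{\lambda^2}4\|r\|^2+\frac12\|w\|^2$. With this identity, Lemmas~\ref{lem:dist} and~\ref{lem:extra} yield
\begin{equation}\label{eq:onestep}
Q^+(u)+(A+\lambda)(h^++\xi^+)+2\lambda E^+(u)+\frac{\lambda^2}2\|r^+\|^2+\frac\tau2\|p^+\|^2\le\Psi(u)+\cE,
\end{equation}
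where
\[
\cE:=3(A+\lambda)\xi^++\frac92\|e\|^2-(A+\lambda)E(y^+)-\frac12\|w\|^2.
\]
The positive terms of $\cE$ correspond to the numerator of $\sigma_k$ and the negative terms to its denominator.

\begin{lemma}\label{lem:err}
In a serious cycle, $\cE\le0$.
\end{lemma}
\begin{proof}
By \eqref{eq:coeff} and $a=2\tau\lambda$,
\[
(1+\tau)(y^+-z+\eta r^+)=(y^+-y)-\tau(v-G-y^+)=\tau e.
\]
Subtracting $a(r^+-r)=2\tau w$ gives $(1+\tau)(y^+-z+\eta r)=\tau(e-2w)$. Since $\eta=\tau^2A/(1+\tau)$, formula \eqref{eq:gap} becomes
\[
\Gap_k(y^+;\ell^+)=\xi^++\frac{\|e\|^2}{2A(1+\tau)},\qquad\Gap_k(y^+;\ell)=E(y^+)+\frac{\|e-2w\|^2}{2A(1+\tau)}.
\]
Let $\beta:=\frac{A+\lambda}{A(1+\tau)}=\frac{1+\tau/2}{1+\tau}\in[\frac34,1]$. Multiply the test $100\Gap_k(y^+;\ell^+)\le\Gap_k(y^+;\ell)$ by $A+\lambda$ and use $\frac12\|e-2w\|^2\le\|e\|^2+4\|w\|^2$. This gives
\[
100(A+\lambda)\xi^++49\beta\|e\|^2\le(A+\lambda)E(y^+)+4\|w\|^2.
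\]
Dividing by $8$ proves the claim, since $49\beta\ge36$ and $\xi^+,E(y^+)\ge0$.
\end{proof}

We can now state the main convergence theorem.

\begin{theorem}\label{thm:sure}
For every sequence of sampled indices, every $u\in U^*$, and every $k\ge0$, we have $\Psi_{k+1}(u)\le\Psi_k(u)$. If cycle $k$ is serious, then
\begin{equation}\label{eq:diss}
\Psi_{k+1}(u)+\cD_k\le\Psi_k(u),\qquad\cD_k:=\frac{\tau_kA_k}4(h_{k+1}+\xi_{k+1})+\frac{\lambda_k^2}{10}\|r_{k+1}\|^2+\frac{\tau_k}2\|p_{k+1}\|^2.
\end{equation}
Moreover, $\Psi_0(u)\le\frac12\|y_0+a_0r_0-u\|^2$. Consequently,
\begin{equation}\label{eq:sure}
\Psi_k(u^*)\le2D^2,\qquad\phi(y_k)-\phi^*\le\frac{2D^2}{A_k},\qquad\|y_k-u^*\|\le2\sqrt2\,D.
\end{equation}
\end{theorem}
\begin{proof}
A null cycle changes only the coefficients $A_k$ and $\lambda_k$ in \eqref{eq:Psi}, and neither increases. In a serious cycle, Lemma~\ref{lem:inv} gives $A^+\le A+\lambda/2$, $\lambda^+\le2\lambda$, and $\frac14(\lambda^+)^2\le\frac{25}{64}\lambda^2\le(\frac12-\frac1{10})\lambda^2$. Since $\lambda/2=\tau A/4$, the left-hand side of \eqref{eq:onestep} is at least $\Psi^+(u)+\cD_k$. Lemma~\ref{lem:err} now gives \eqref{eq:diss}.

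Initially $p_0=0$, $\xi_0=0$, $A_0=a_0$, and $\lambda_0=a_0/2$. By \eqref{eq:split}, $h_0+E_0(u)=\ip{r_0,y_0-u}$. Thus
\[
\Psi_0(u)\le\tfrac12\|y_0-u\|^2+a_0\ip{r_0,y_0-u}+\tfrac12a_0^2\|r_0\|^2=\tfrac12\|y_0+a_0r_0-u\|^2.
\]
For $u=u^*$, this is at most $2D^2$ by Fact~\ref{fact:prox}. Finally, $A_kh_k\le\Psi_k(u^*)$ and $\|y_k-u^*\|^2\le4Q_k(u^*)$.
\end{proof}

\paragraph{Further implications under quadratic growth}
Once $A_k\ge1/\mu$, the decrease $\cD_k$ is at least a constant multiple of $\tau_k$ times the potential. This justifies the cap rule.

\begin{lemma}\label{lem:linear}
Under Assumption~\ref{as:qg}, $C_k\le W_k(T)$ for all $k\ge0$ and all $T\ge1/\mu$. In particular, if $T_0=0$, then $T_k<2/\mu$ for all $k$.
\end{lemma}
\begin{proof}
By \eqref{eq:sure}, Assumption~\ref{as:qg} applies at every $y_k$. Let $\Psi_k^*:=\inf_{u\in U^*}\Psi_k(u)$, which is nonincreasing in $k$.

Consider a serious cycle $k$ with $A\ge1/\mu$. Let $u$ be the minimizer nearest to $y^+$ and let $s=\|y^+-u\|$. Then $s^2\le2h^+/\mu\le2Ah^+$ and $Q^+(u)\le\frac32\|p^+\|^2+s^2$. By \eqref{eq:split},
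\[
\lambda^+E^+(u)\le\lambda^+\xi^++\lambda^+\|r^+\|s\le\lambda^+\xi^++\tfrac14(\lambda^+)^2\|r^+\|^2+s^2.
\]
Using $A^+\le\frac54A$ and $\lambda^+\le\frac54\lambda\le\frac58A$, we obtain
\[
\Psi_{k+1}^*\le\frac32\|p^+\|^2+\frac{21}4A(h^++\xi^+)+\frac{25}{32}\lambda^2\|r^+\|^2\le\frac{21}\tau\cD_k.
\]
Since $\cD_k$ does not depend on $u$, \eqref{eq:diss} gives $\Psi_k^*\ge\Psi_{k+1}^*+\cD_k\ge(1+\tau/21)\Psi_{k+1}^*\ge e^{\tau/22}\Psi_{k+1}^*$.

Hence $\Psi_k^*\le\Psi_0^*e^{-S_k(T)/22}$ for all $k$ and all $T\ge1/\mu$. From $\frac\mu2\dist(y_0,U^*)^2\le h_0\le\|r_0\|\dist(y_0,U^*)$ we get $\dist(y_0,U^*)\le2T\|r_0\|$. Theorem~\ref{thm:sure} then gives $\Psi_0^*\le\frac12(a_0+2T)^2\|r_0\|^2$. Also, $C_k\le\Psi_k^*$ because $A_k\ge a_k$ and $\lambda_k\ge a_k/2$. This proves the first claim. By induction, $T_k$ never exceeds the least power of two that is at least $1/\mu$.
\end{proof}

\section{Global Oracle Complexity Bound}

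It remains to show that the step sizes are often of order $n/L$ or larger. We first reach this scale in $\cO(\log\log n)$ passes over the data, and then show that the main loop sustains it.

\subsection{Initialization}

Algorithm~\ref{alg:init} finds an admissible triple by one backtracking search and then tries to enlarge its step size. A \emph{trial with factor} $\gamma\in[2,n]$ from an admissible triple $(a,y,r)$ runs SARAH \cite{sarah} on the proximal problem at $u_0$. Set $a'=\gamma a$, $\bar t=20n$, $\alpha=\ln(12\gamma)/\bar t$, and $\zeta=\alpha a'$. Starting from $x_0=y$ and $s_0=\nabla f(y)$, with independent uniform indices $i_t$, iterate
\begin{equation}\label{eq:sarah}
x_{t+1}=\prox_{\zeta g}\big((1-\alpha)x_t+\alpha u_0-\zeta s_t\big),\qquad s_{t+1}=s_t+\nabla f_{i_t}(x_{t+1})-\nabla f_{i_t}(x_t).
\end{equation}
The trial returns $(a',y',r')$, where
\begin{equation}\label{eq:sarahout}
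y'=x_{\bar t},\qquad r'=\nabla f(x_{\bar t})-s_{\bar t-1}+\frac{(1-\alpha)x_{\bar t-1}+\alpha u_0-x_{\bar t}}\zeta\in\partial\phi(y').
\end{equation}
The doubly exponential schedule of factors is similar in spirit to the early phase of \cite{vrada}.

\begin{algorithm}[t]
\caption{Initialization for \advr}\label{alg:init}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $u_0$, $\bar a$. Set $a=2\bar a$
\REPEAT
\STATE $a\gets a/2$, \ $y=\prox_{ag}(u_0-a\nabla f(u_0))$, \ $r=(u_0-y)/a+\nabla f(y)-\nabla f(u_0)$
\UNTIL{$(a,y,r)$ is admissible}
\FOR{$j=\lfloor\log_2\log_2n\rfloor,\dots,1,0$, five times for each $j$,}
\STATE Let $\gamma_j=2^{2^j}$. If $\gamma_ja\le n\bar a$, run a trial with factor $\gamma_j$, and replace $(a,y,r)$ by its output if that output is admissible
\ENDFOR
\RETURN $(a_0,y_0,r_0)=(a,y,r)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:init}
Algorithm~\ref{alg:init} uses $\cO(n\log\log n+n\log\Lambda)$ queries and always returns an admissible triple with $1/(6L\Lambda)\le a_0\le n\Lambda/L$. For every $\delta\in(0,1)$, with probability at least $1-\delta$, it also satisfies $n/(La_0)\le2^{15}\Lambda/\delta$.
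\end{lemma}

The proof is in Appendix~\ref{app:init}. The trials serve only to improve an additive term $n\log n$ to $n\log\log n$.

\subsection{Growth of sequences and global convergence bound}

A cycle is likely to be serious when its step size suits the local smoothness. The relevant neighborhood is determined by the computable radius $\varrho_k:=\sqrt{2\eta_k\Gap_k(y_k;\ell_k)}$.

\begin{lemma}\label{lem:cycle}
Condition on the history before cycle $k$. If every $\nabla f_i$ is $L_k$-Lipschitz on $\cB(y_k,3\varrho_k)$ and $a_k\le n/(2L_k)$, then cycle $k$ is null with probability at most $1/7$. Moreover, $\cB(y_k,3\varrho_k)\subseteq\cB(u^*,9D)$, so $L_k=L$ is always a valid choice.
\end{lemma}
\begin{proof}
We drop the index $k$. Since $(1+\tau)(y-z+\eta r)=\tau(\lambda r-p)$,
\[
\varrho^2=\frac{\tau^2}{(1+\tau)^2}\big(2(1+\tau)A\xi+\|\lambda r-p\|^2\big)\le\frac14\Big(4A\xi+\frac32\lambda^2\|r\|^2+3\|p\|^2\Big)\le\frac32\Psi(u^*)\le3D^2.
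\]
The inclusion of balls follows from \eqref{eq:sure} and $2\sqrt2+3\sqrt3<9$.

\paragraph{The model value increases}
Let $P:=\phi+q$ and $P^*:=\min P$. Let $\Gamma_t$ be the model that defines $x_t$, and let $V_t:=\min\{\Gamma_t+q\}$. Strong convexity gives
\begin{equation}\label{eq:sc}
\Gamma_t(x)+q(x)\ge V_t+\frac{\|x-x_t\|^2}{2\eta}\qquad\text{for all }x.
\end{equation}
Update \eqref{eq:table} adds $\frac\omega n(c+\ip{b,x-x_t})$ to the model. Minimizing over $x$ and using $\omega\eta\|b\|^2\le nc$, we find that, whichever index is drawn,
\begin{equation}\label{eq:ascent}
V_{t+1}-V_t\ge\frac{\omega c}n-\frac{\eta\omega^2\|b\|^2}{2n^2}\ge\frac{\omega c}{2n}\ge0.
\end{equation}
Since $\ell\le\Gamma_0$, all values $V_t$ lie in the interval $[\min\{\ell+q\},P(y)]$, whose length is $\varrho^2/(2\eta)$. Taking $x=y$ in \eqref{eq:sc} shows that $\|x_t-y\|\le\varrho$.

\paragraph{All updates are full}
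Suppose that some index would give $\omega<1$ at step $t$. Then $b\ne0$. Also $c>0$, since otherwise $x_t$ would minimize $f_i-m^i$ and $b$ would vanish. As $\omega=nc/(\eta\|b\|^2)$, \eqref{eq:ascent} gives
\[
\frac{c^2}{2\eta\|b\|^2}\le V_{t+1}-V_t\le\frac{\varrho^2}{2\eta}.
\]
Thus $c/\|b\|\le\varrho$, and the point $x':=x_t-2cb/\|b\|^2$ lies in $\cB(y,3\varrho)$. Smoothness on that ball yields
\[
0\le f_i(x')-m^i(x')\le c-2c+\frac{2L_kc^2}{\|b\|^2},
\]
so $\|b\|^2\le2L_kc$. But then $\omega\ge n/(2\eta L_k)\ge1$, a contradiction. Hence $\omega=1$ for every index at every step.

\paragraph{The gap contracts}
The average of $c$ over the $n$ indices is $\phi(x_t)-\Gamma_t(x_t)=P(x_t)-V_t$. By \eqref{eq:ascent},
\[
\Ex[V_{t+1}-V_t]\ge\frac{\Ex[P(x_t)-V_t]}{2n}\ge\frac{\Ex[P^*-V_t]}{2n}.
\]
In particular, $\Ex[P^*-V_{10n}]\le e^{-5}(P^*-V_0)$. The choice of $\hat r$ gives $\min\{\hat\ell+q\}=V_{20n}$. By convexity of $P$ and monotonicity of $V_t$,
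\[
\Ex\big[\Gap_k(\hat y;\hat\ell)\big]\le\frac1{10n}\sum_{t=10n}^{20n-1}\Ex[P(x_t)-V_t]\le\frac15\Ex[V_{20n}-V_{10n}]\le\frac{e^{-5}}5(P^*-V_0)\le\frac{P^*-V_0}{700}.
\]
On the other hand, $\Gap_k(\hat y;\ell)\ge P^*-V_0$ always holds, and $P^*-V_0$ is fixed by the history. Markov's inequality gives $\Pr[\sigma_k>1/100]\le1/7$. (If $P^*=V_0$, then $\sigma_k=0$ almost surely.)
\end{proof}

Let $\underline a:=2n/(5L)$. Call cycle $k$ \emph{productive} if it is serious and $a_k>\underline a$, and let $N_K$ count the productive cycles among $0,\dots,K-1$. We bound $N_K$ by a counting argument of the kind used for line searches with random models \cite{cs}.

\begin{lemma}\label{lem:count}
Let $X_k:=\lceil\log_{5/4}(2La_k/n)\rceil$. For every $K\ge1$, with probability at least $1-e^{-K/11}$, we have $N_K\ge K/6-|X_0|/2$.
\end{lemma}
\begin{proof}
The integer $X_k$ rises by one in a serious cycle and falls by one in a null cycle. The productive cycles are the rises from $X_k\ge0$. Let $F_K$ count the falls from $X_k\le0$ among the first $K$ cycles.

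Following $[X_k]_+$ shows that there are at most $N_K+[X_0]_+$ falls from $X_k\ge1$. Following $[-X_k]_+$ shows that there are at most $F_K+[-X_0]_+$ rises from $X_k\le-1$. Therefore $K\le2N_K+2F_K+|X_0|$.

The condition $X_k\le0$ means $a_k\le n/(2L)$. By Lemma~\ref{lem:cycle}, each cycle contributes to $F_K$ with conditional probability at most $1/7$. Hence $\Ex[2^{F_K}]\le(8/7)^K$, and $\Pr[F_K\ge K/3]\le(8/7)^K2^{-K/3}\le e^{-K/11}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\epsilon>0$ and $\delta\in(0,1)$. With probability at least $1-\delta$, the output of \advr\ has error at most $\epsilon$ after
\[
\cO\big(n\log\log n+n\log(\Lambda/\delta)+\mathcal N\big)
\]
queries, where the hidden constant is absolute and
\begin{enumerate}
\item[(a)] $\mathcal N=\sqrt{nLD^2/\epsilon}$ if $T_0=\infty$;
\item[(b)] $\mathcal N=(n+\sqrt{nL/\mu})\log(\Lambda+L/\mu+LD^2/\epsilon)$ if $T_0=0$ and Assumption~\ref{as:qg} holds.
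\end{enumerate}
Alternating between the two settings and reporting the better output gives the bound \eqref{eq:main}.
\end{theorem}
\begin{proof}
In each case, we find a deterministic number $\bar N=\cO(\mathcal N/n)$ such that
\begin{equation}\label{eq:goal}
h_k>\epsilon\ \text{ for all }k\le K\qquad\Longrightarrow\qquad N_K\le\bar N.
\end{equation}
This suffices. By Lemma~\ref{lem:init}, with probability at least $1-\delta/2$ we have $|X_0|\le\bar X$ for a deterministic $\bar X=\cO(\log(\Lambda/\delta))$. Take $K=\lceil\max\{11\ln(2/\delta),\,6\bar N+3\bar X+6\}\rceil$. Lemma~\ref{lem:count} and a union bound give $N_K>\bar N$ with probability at least $1-\delta$. The cost is $21nK$ plus that of the initialization.

We now prove \eqref{eq:goal}, and assume that $h_k>\epsilon$ for all $k\le K$.

\medskip\noindent\textbf{Case (a).}
Here $A_{k+1}=\tilde A_k$ for all $k$, so Lemma~\ref{lem:inv} gives $\sqrt{A_K}\ge N_K\sqrt{\underline a}/9$. By \eqref{eq:sure}, $A_K<2D^2/\epsilon$. Hence $N_K\le\sqrt{405LD^2/(n\epsilon)}$.

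\medskip\noindent\textbf{Case (b).}
Let $k<K$ be productive. We combine Fact~\ref{fact:minorant}, the inequality $C_k\le W_k(T_k)$ enforced by \eqref{eq:cap}, the bound $T_k<2/\mu$ from Lemma~\ref{lem:linear}, and $\|r_0\|\le2D/a_0$:
\[
\epsilon<h_k\le\Big(\frac2{\underline a}+\frac{32}{\mu\underline a^2}\Big)C_k\le\Big(\frac2{\underline a}+\frac{32}{\mu\underline a^2}\Big)\,2D^2\Big(1+\frac4{\mu a_0}\Big)^2e^{-S_k(T_k)/22}.
\]
Since $1/\underline a\le2L$ and $1/a_0\le6L\Lambda$, it follows that
\begin{equation}\label{eq:chi}
S_k(T_k)\le\chi:=22\log\big(2^{18}\Lambda^2(1+L/\mu)^3LD^2/\epsilon\big).
\end{equation}
We count the productive cycles $k<K$ according to the value of the nondecreasing cap $T_k$.

First consider those with $T_k\le\underline a$, and let $k$ be the last of them. Every earlier productive cycle $j$ has $T_j\le T_k<a_j$. Lemma~\ref{lem:inv} gives $A_j=a_j\ge T_k$ and $\tau_j=1$, so $j$ contributes $1$ to $S_k(T_k)$. By \eqref{eq:chi}, this group has at most $1+\chi$ cycles.

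Next fix a power of two $T\in(\underline a,2/\mu)$ and consider the productive cycles with $T_k=T$. They satisfy $\tau_k\ge\sqrt{\underline a/T}$, because $A_k\le\max\{T,a_k\}$. Applying \eqref{eq:chi} to the last of them with $A_k\ge T$ shows that at most $1+\chi\sqrt{T/\underline a}$ have $A_k\ge T$.

To count those with $A_k<T$, note that $A_{k+1}\ge\min\{\tilde A_k,T\}$ while $T_k=T$. Thus $\min\{A_k,T\}$ does not decrease on this interval of cycles. By Lemma~\ref{lem:inv}, each productive cycle either brings it to $T$ or raises its square root by at least $\sqrt{\underline a}/9$. So at most $1+9\sqrt{T/\underline a}$ of these cycles have $A_k<T$.

Summing the geometric series over $T$ gives
\[
N_K=\cO\Big(\chi\Big(1+\frac1{\sqrt{\mu\underline a}}\Big)\Big)=\cO\Big(\chi\Big(1+\sqrt{\frac L{n\mu}}\Big)\Big),
\]
which proves \eqref{eq:goal} in case (b).

\medskip
Alternating between the two settings at most doubles the smaller cost. If $\epsilon\le\mu D^2$, then $L/\mu\le LD^2/\epsilon$, so $L/\mu$ can be dropped from the logarithm in (b). If $\epsilon>\mu D^2$, then the value of $\mathcal N$ in (a) is at most $\sqrt{nL/\mu}$. In both cases \eqref{eq:main} follows.
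\end{proof}

\section{Conclusion}

We showed that the optimal rates for convex finite sums can be attained without knowing the smoothness constant, the growth modulus, or the distance to a solution. Extrapolating with a delayed model turns a checkable constant-factor gain per cycle into an accelerated guarantee that holds on every sample path. It remains open whether the same is possible with $\cO(d)$ memory, without discarding cycles, or with the average of the component smoothness constants in place of their maximum.

\appendix
\section{Proof of Lemma~\ref{lem:init}}\label{app:init}

\begin{proof}
\textbf{Backtracking.}
Every candidate has $r\in\partial\phi(y)$ and $y+ar-u_0=a(\nabla f(y)-\nabla f(u_0))$. Suppose that $a\le1/(3L)$. Since $u^*=\prox_{ag}(u^*-a\nabla f(u^*))$, we have $\|y-u^*\|\le(1+aL)D\le2D$. Hence $\|y+ar-u_0\|\le\frac13\|y-u_0\|$ and $\|ar\|\ge\frac23\|y-u_0\|$, so the triple is admissible.

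Backtracking therefore ends after $\cO(\log\Lambda)$ steps, with $a\ge\min\{\bar a,1/(6L)\}\ge1/(6L\Lambda)$. The $\cO(\log\log n)$ trials cost $\cO(n)$ queries each. They preserve admissibility, never decrease $a$, and keep $a\le n\bar a\le n\Lambda/L$. This proves the deterministic claims.

\medskip\noindent\textbf{One trial.}
We claim that a trial with factor $\gamma\in[2,n]$ fails to return an admissible triple with probability at most $\theta:=116\gamma^4aL/n$. We may assume $\theta<1$. Since $\ln(12\gamma)\le2\gamma$, we have $\alpha\le1/10$ and
\begin{equation}\label{eq:theta}
1152\,\gamma^2\zeta L\le\theta.
\end{equation}
In particular, $\zeta L\le1/2$.

Let $\psi\in\{f,f_1,\dots,f_n\}$, let $x,x'\in\cB(u^*,2D)$, and let $b=\nabla\psi(x)-\nabla\psi(x')$. The usual proof of the cocoercivity inequality $\|b\|^2\le L\ip{b,x-x'}$ uses smoothness only on the segments from $x$ to $x-b/L$ and from $x'$ to $x'+b/L$. Both lie in $\cB(u^*,6D)$, so the inequality holds here. It implies
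\begin{equation}\label{eq:coco}
\|(1-\alpha)(x-x')-\zeta b\|^2\le(1-\alpha)^2\|x-x'\|^2-\frac\zeta{2L}\|b\|^2.
\end{equation}

Write $R:=R(a')\in(0,D]$, $\Delta_t:=x_{t+1}-x_t$, and $b_t:=s_{t+1}-s_t$, extending \eqref{eq:sarah} by one step to define $\Delta_{\bar t}$. Let $\nu$ be the first $t\le\bar t$ with $a'\|s_t-\nabla f(x_t)\|>R/12$, and let $\nu=\infty$ if there is none. Put $\bar\nu:=\min\{\nu,\bar t\}$.

By Fact~\ref{fact:prox}, $x_0\in\cB(u^*,2D)$. If $t<\bar\nu$ and $x_t\in\cB(u^*,2D)$, then nonexpansiveness of $\prox_{\zeta g}$ and \eqref{eq:coco} give
\[
\|x_{t+1}-u^*\|\le(1-\alpha)\|x_t-u^*\|+\alpha D+\alpha R/12\le2D.
\]
So $x_0,\dots,x_{\bar\nu}\in\cB(u^*,2D)$. Applying \eqref{eq:coco} with $\psi=f_{i_t}$, we get
\begin{equation}\label{eq:incr}
\|\Delta_{t+1}\|^2\le(1-\alpha)^2\|\Delta_t\|^2-\frac\zeta{2L}\|b_t\|^2\qquad(t<\bar\nu).
\end{equation}
Since $y=\prox_{\zeta g}(y+\zeta(r-\nabla f(y)))$, admissibility and Fact~\ref{fact:prox} yield
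\[
\|\Delta_0\|\le\alpha\|y+a'r-u_0\|\le\alpha\gamma\|ar\|\le2\alpha\gamma R.
\]
Summing \eqref{eq:incr} and using \eqref{eq:theta}, we obtain
\begin{equation}\label{eq:var}
(a')^2\sum_{t<\bar\nu}\|b_t\|^2\le8\gamma^2\zeta LR^2\le\theta\,(R/12)^2.
\end{equation}

The sequence $s_t-\nabla f(x_t)$ is a martingale that starts at zero, and its increments are the centered vectors $b_t$. Hence $\Ex\|s_{\bar\nu}-\nabla f(x_{\bar\nu})\|^2\le\Ex\sum_{t<\bar\nu}\|b_t\|^2$. By \eqref{eq:var} and Markov's inequality, $\Pr[\nu\le\bar t]\le\theta$.

Suppose that $\nu=\infty$. By \eqref{eq:sarahout},
\[
y'+a'r'-u_0=a'\big(\nabla f(x_{\bar t})-s_{\bar t}\big)+a'b_{\bar t-1}-\frac{1-\alpha}\alpha\Delta_{\bar t-1}.
\]
The first two terms have norm at most $R/12$ each, by the definition of $\nu$ and by \eqref{eq:var}. By \eqref{eq:incr}, the third has norm at most $2\gamma Re^{-\alpha\bar t}=R/6$. Thus $\|y'+a'r'-u_0\|\le R/3$, and Fact~\ref{fact:prox} gives $\|a'r'\|\ge2R/3$. The returned triple is admissible, which proves the claim.

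\medskip\noindent\textbf{The schedule.}
Let $Z:=n/(aL)$ for the current value of $a$, let $H:=580\Lambda/\delta$, and let $J:=\lfloor\log_2\log_2n\rfloor$, so that $\gamma_J\le n<\gamma_J^2$. Call one of the five attempts at level $j$ \emph{critical} if it starts with $Z>\gamma_j^5H$.

A critical attempt runs its trial, because $\gamma_ja<n/(HL)\le n\bar a$. Given the past, it fails with probability at most $116\gamma_j^4/Z\le\delta/(5\gamma_j)$. Since $\sum_j1/\gamma_j\le1$, all critical attempts succeed with probability at least $1-\delta$.

On this event, if level $j$ starts with $Z\le\gamma_j^{10}H$, then it ends with $Z\le\gamma_j^5H$. For $j\ge1$, the latter bound equals $\gamma_{j-1}^{10}H$. Level $J$ starts with $Z\le6n\Lambda\le\gamma_J^{10}H$. By induction, the final value satisfies $Z\le\gamma_0^5H=32H\le2^{15}\Lambda/\delta$.
\end{proof}

\end{document}
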